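\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fb}{\mathfrak b}
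\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fObj}{\mathfrak{Obj}}
\newcommand{\fExact}{\mathfrak{Exact}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\begin{document}

\title{Moduli stacks of configurations of coherent sheaves\\
without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce proved that {\it configurations\/} of coherent sheaves on a
projective scheme have well-behaved moduli stacks: they are algebraic,
and natural 1-morphisms between them are of finite type. We extend this
theorem to {\it proper algebraic spaces\/} over any algebraically closed
field, under a condition on algebraic cycles which is necessary and
sufficient. It holds whenever the effective cycles in each class form a
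bounded set. No polarization or degree function is needed.

For Hilbert polynomials of a semiample line bundle, the theorem holds
exactly when the bundle has degree zero on only finitely many curves.
This covers Hironaka's threefold and all small resolutions of projective
threefolds. For Chern characters and a smooth complete complex threefold
$P$, it holds on all products of $P$ with smooth projective varieties
exactly when the curves in each homology class of $P$ are bounded.

These conditions do not force projectivity. For each $n\ge 3$ we
construct a smooth complete rational $n$-fold whose effective cycles in
each homology class are bounded, although no class in $H^2$ is positive
on all its curves.
\end{abstract}

\section{Introduction}
\label{s1}

Let $\A$ be an abelian category and $(I,\preceq)$ a finite poset. An
$(I,\preceq)$-{\it configuration}, in the sense of Joyce \cite{Joyc},
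records an object of $\A$ together with a lattice of subobjects modelled
on $(I,\preceq)$. Fixing the classes of the factors in a quotient $K(\A)$
of the Grothendieck group gives a moduli stack
$\fM(I,\preceq,\kappa)_\A$. For $\A=\coh(P)$ with $P$ a {\it projective
scheme}, the main theorem of \cite{Joyc} says that these stacks are
algebraic, and that the 1-morphisms taking a configuration to its total
object, to its factors, or to a coarser configuration are of finite type.
We then call the moduli stacks {\it well-behaved}. This paper asks how far
the theorem extends when $P$ is only a {\it proper algebraic space}.

After background material in \S\ref{s2}, section \ref{s3} gives the
general answer, in any characteristic and for any $K(\A)$ whose classes
are locally constant in flat families. By Theorem \ref{crit}, the moduli
stacks are well-behaved {\it if and only if\/} the quotients of each
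coherent sheaf in each class have bounded {\it fundamental cycles}. In
Theorem \ref{main} we deduce that all the assumptions and conclusions of
\cite[\S7--\S8]{Joyc} hold if $P$ has {\it bounded cycles}, that is, if
the effective cycles in each class form a bounded set. Joyce's theorem
for projective schemes is a special case.

Section \ref{s4} makes this explicit for the two kinds of $K(\A)$ used in
\cite[\S9]{Joyc}. Let $f:P\to Y$ be a morphism to a projective scheme, and
take Hilbert polynomials for $f^*\cO_Y(1)$. Theorem \ref{hilb} shows that
the moduli stacks are well-behaved {\it if and only if\/ $f$ contracts
only finitely many curves}. Next let $P$ be a smooth complete complex
threefold, and take Chern characters. Theorem \ref{chern} shows that the
moduli stacks are well-behaved on $P\times Q$ for all smooth projective
$Q$ {\it if and only if the effective $1$-cycles in each homology class
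of\/ $P$ are bounded}. There are smooth complete fourfolds on which they
are not well-behaved for any $K(\A)$, so some hypothesis is needed.

One might suspect that a smooth complete variety with bounded cycles must
be projective, so that Theorem \ref{main} would give no new smooth
examples. Sections \ref{s5} and \ref{s6} show that this is false in every
dimension $n\ge3$, the whole range in which smooth complete
non-projective varieties exist. The result is Theorem \ref{example}. We
blow up $\PP^3$ at twenty points, with weights, to get a threefold with a
nef class $L$ such that $L^2$ is a positive combination of sixteen
disjoint rational curves. All other curves $D$ satisfy
$\deg D\le c\,(L\cdot D)^2$, although $L^3=0$. This inequality comes from
a {\it spectral gap\/} in ${\rm SU}(3)$. Performing inverse flips in the
sixteen curves destroys projectivity, but leaves the cycles bounded.

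Here is how this relates to earlier work. Algebraicity is not the
difficulty: for proper $P$, Quot functors are algebraic spaces by Artin
\cite{Arti}, and the stack of coherent sheaves is algebraic by Lieblich
\cite{Lieb}. The issue is {\it finite type}, which in \cite{Joyc} comes
from Grothendieck's boundedness theorem for projective schemes
\cite{Grot1}. Over $\C$, Fujiki \cite{Fuji} proved compactness of the
{\it irreducible\/} components of the Douady space of a space in class
$\cC$, which does not bound their number. The closest results are those
of Toma, who bounds quotients with fixed invariants on compact K\"ahler
manifolds \cite{Toma1}, and on complex spaces with degree functions
defined by strictly positive differential forms \cite{Toma2}. He also
raises the problem of finding abstract conditions to replace these forms
\cite[\S2.3]{Toma2}. The idea of controlling sheaves by cycles is present
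in \cite{Grot1,Fuji,Toma1,Toma2}. What is new in \S\ref{s3} is that no
degree function is assumed. On the varieties of Theorem \ref{example} no
cohomology class can serve as a degree function for curves.

One point is left open. When $\dim P\ge4$, the converse direction of
Theorem \ref{chern} is proved for curves, but not for cycles of
dimension $2,\ldots,\dim P-2$.

\section{Background material}
\label{s2}

We recall what we need on configurations from Joyce \cite{Joyc}, and on
boundedness from Grothendieck \cite{Grot1}. For algebraic spaces see
Knutson \cite{Knut} and \cite{Stac}. Throughout $\K$ is an algebraically
closed field, and from \S\ref{s42} onwards $\K=\C$. Varieties are
irreducible.

\subsection{Configurations and their moduli stacks}
\label{s21}

By \cite[\S4]{Joyc}, an $(I,\preceq)$-configuration $(\sigma,\iota,\pi)$
in $\A$ is equivalent to an object $X=\sigma(I)$ with subobjects
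$S^J\subset X$ for all downward closed $J\subseteq I$, where
$S^\emptyset=0$, $S^I=X$, and $J\mapsto S^J$ takes $\cap,\cup$ to
$\cap,+$. It has a {\it factor\/} $\sigma(\{i\})$ for each $i\in I$.

To form moduli stacks one chooses a quotient $K(\A)$ of $K_0(\A)$, and a
stack in exact categories $\fF_\A$ whose value on a $\K$-scheme $U$ is the
category of families over $U$. Joyce's {\it Assumption\/} 7.1 asks that
$\Hom$ and $\Ext^1$ be finite-dimensional in $\A$, that
$\fF_\A(\Spec\K)=\A$, that exactness be \'etale local, that classes in
$K(\A)$ be locally constant in families, and that there be a tautological
morphism over each $\Hom(X,Y)$. It also includes the condition
\begin{equation}
[X]=0\text{ in }K(\A)\quad\Longrightarrow\quad X\cong0.
\label{pos}
\end{equation}

One obtains stacks $\fObj^\alpha_\A$ of objects,
$\fExact_\A^{\alpha,\beta,\gamma}$ of short exact sequences, and
$\fM(I,\preceq,\kappa)_\A$ of configurations with
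$[\sigma(\{i\})]=\kappa(i)$. Joyce's {\it Assumption\/} 8.1 asks that the
first two be algebraic and locally of finite type, and that the
projections to the middle and outer terms
\begin{equation*}
\fm:\fExact_\A^{\alpha,\beta,\gamma}\to\fObj_\A^\beta,\qquad
\fb\times\fe:\fExact_\A^{\alpha,\beta,\gamma}\to
\fObj_\A^\alpha\times\fObj_\A^\gamma
\end{equation*}
be of finite type. We refer to both assumptions by these numbers.

\begin{dfn} The moduli stacks of configurations are {\it well-behaved\/}
if the following hold for all $(I,\preceq,\kappa)$.
\begin{itemize}
\item[(i)] $\fM(I,\preceq,\kappa)_\A$ is an algebraic $\K$-stack, locally
of finite type.
\item[(ii)] The 1-morphism $\fM(I,\preceq,\kappa)_\A\to\prod_{i\in I}
\fObj_\A^{\kappa(i)}$ given by the factors is of finite type.
\item[(iii)] The 1-morphism $\fM(I,\preceq,\kappa)_\A\to
\fObj_\A^{\kappa(I)}$ given by $\sigma(I)$ is representable and of finite
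type. So are the quotient configuration 1-morphisms
$\fM(I,\preceq,\kappa)_\A\to\fM(K,\trianglelefteq,\mu)_\A$ of
\cite[Def.~7.7]{Joyc}, for all order-preserving surjections $I\to K$.
\end{itemize}
\end{dfn}

\begin{thm}[Joyce] Let Assumption {\rm7.1} hold, except possibly for
\eqref{pos}. Then the moduli stacks of configurations are well-behaved if
and only if Assumption {\rm8.1} holds.
\label{joyce}
\end{thm}

The `if' part is \cite[Th.s 8.2 \& 8.4]{Joyc}, whose proofs make no use
of \eqref{pos}. The `only if' part is the case of total orders on one or
two points, by \cite[Prop.~7.9]{Joyc}.

\subsection{Bounded sets of sheaves and cycles}
\label{s22}

Let $P$ be a proper algebraic space over $\K$. All sheaves are coherent
unless we say otherwise. If $F$ has dimension at most $d$, its {\it
fundamental cycle\/} $Z_d(F)$ is the sum of the $d$-dimensional components
of its support, weighted by the generic lengths of $F$.

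\begin{dfn} A set of sheaves on $P$ is {\it bounded\/} if its members are
isomorphic to fibres $\cF_u$ of one sheaf $\cF$ on $P\times U$, where $U$
is a $\K$-scheme of finite type. By generic flatness we may take $U$
affine and $\cF$ flat over $U$. Bounded sets of closed subspaces are
defined in the same way. A set of effective $d$-cycles $\sum a_iW_i$, with
$W_i$ integral, is {\it bounded\/} if the numbers $\sum a_i$ are bounded
and the $W_i$ lie in a bounded set.
\end{dfn}

\begin{lem}
{\rm(a)} The members of a bounded set of sheaves are all quotients of one
sheaf on $P$.

\noindent{\rm(b)} Let\/ $\cE,\cF$ be flat families of sheaves over $U$ of
finite type. Then all morphisms $\cE_u\to\cF_u$ occur in one family over a
$U$-scheme of finite type, and so do all extensions of\/ $\cE_u$ by
$\cF_u$. Thus boundedness is preserved by taking kernels, images,
cokernels, extensions and direct summands.

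\noindent{\rm(c)} Boundedness of closed subspaces is preserved by taking
reduced irreducible components, and images and preimages under morphisms
of proper algebraic spaces. A bounded set of sheaves of dimension at most
$d$ has a bounded set of cycles $Z_d(F)$.

\noindent{\rm(d)} On a projective scheme, a set of effective $d$-cycles is
bounded if and only if their degrees are bounded.
\label{bdd}
\end{lem}

\begin{proof} For (a), take $U$ affine. Then $\pr_P^*\pr_{P*}\cF\to\cF$ is
surjective, and the quasicoherent sheaf $\pr_{P*}\cF$ is the union of its
coherent subsheaves. So $\pr_P^*E\to\cF$ is surjective for one such
subsheaf $E$.

For (b) we may again take $U$ affine. There is a bounded complex
$N^\bullet$ of vector bundles on $U$ which computes $\Ext^i(\cE,\cF)$ for
$i\le1$ after every affine base change \cite[Derived Categories of Spaces,
`Computing Ext groups and base change']{Stac}. Its schemes of 0-cocycles
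and 1-cocycles carry the required families. The last sentence of (b)
follows by generic flatness.

Part (c) is the usual consequence of noetherian induction and spreading
out from a geometric generic fibre, as in \cite[\S9]{Grot2}. Part (d) is
Chow's boundedness theorem \cite[\S2]{Grot1}.
\end{proof}

We shall also use the following remark. An algebraic $\K$-stack locally of
finite type is quasicompact if all its $\K$-points are in the image of one
scheme of finite type. Indeed, this image lies in a quasicompact open
substack, whose complement has no $\K$-points.

\section{Coherent sheaves on a proper algebraic space}
\label{s3}

Let $P$ be a proper algebraic space over $\K$, and $\A=\coh(P)$. We first
isolate the one part of Assumption 8.1 which can fail, and then decide
when it holds.

\subsection{The data, and algebraicity of the stacks}
\label{s31}

\begin{dfn} As in \cite[Ex.~9.1]{Joyc}, let $\fF_\A(U)$ be the exact
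category of finitely presented sheaves on $P\times U$ which are flat over
$U$. Call a quotient $K(\A)$ of $K_0(\A)$ {\it admissible\/} if the classes
of the fibres of each such family are locally constant on $U$. A bounded
set of sheaves then has finitely many classes.
\end{dfn}

Fix an admissible $K(\A)$. The next proposition just assembles known
results.

\begin{prop} Assumption {\rm7.1} holds, except possibly for \eqref{pos}.
The moduli stacks of configurations are well-behaved if and only if, for
each sheaf\/ $E$ and each $\alpha\in K(\A)$, the quotients of\/ $E$ with
class $\alpha$ form a bounded set.
\label{reduce}
\end{prop}

\begin{proof} The Ext groups are finite-dimensional as $P$ is proper. The
stack axioms and the local nature of exactness follow from descent, and
the tautological morphism is constructed from a basis of $\Hom(X,Y)$, as
in \cite[Th.~9.3]{Joyc}. This gives the first sentence.

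The stack $\fObj_\A$ is algebraic and locally of finite type, with affine
diagonal \cite{Lieb}, \cite[Tag 08WC]{Stac}. The base change of $\fm$ by a
family $\cE$ over $U$ is the Quot functor of flat quotients of $\cE$ with
class $\gamma$. This is a separated algebraic space, locally of finite
presentation over $U$ \cite[\S6]{Arti}, \cite[Tag 09TU]{Stac}. Hence
$\fExact_\A^{\alpha,\beta,\gamma}$ is algebraic and locally of finite type.
By Lemma \ref{bdd}(b) and the remark after it, $\fb\times\fe$ is of finite
type. So by Theorem \ref{joyce} the moduli stacks are well-behaved if and
only if every $\fm$ is of finite type.

If so, the fibre of $\fm$ over $E$ shows that the quotients of $E$ in each
class are bounded. Conversely, suppose this boundedness, and let $\cE$ be
a flat family over $U$ of finite type. By Lemma \ref{bdd}(a), the
quotients of the $\cE_u$ with class $\gamma$ occur in one flat family
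$\cF$ of class $\gamma$ over some $U'$ of finite type. Apply Lemma
\ref{bdd}(b) over $U\times U'$, and take the open set where the morphism
$\cE_u\to\cF_{u'}$ is surjective. This scheme of finite type maps to the
Quot space of $\cE$, and covers its $\K$-points. Thus $\fm$ is of finite
type.
\end{proof}

\subsection{Removing components from the fundamental cycle}
\label{s32}

With no ample line bundle we cannot use regularity. We shall instead take
quotient sheaves apart, using pieces which lie in a bounded set.

\begin{lem} Let\/ $E$ be a sheaf and\/ $\mathcal W$ a bounded set of
integral closed subspaces of\/ $P$. There is a bounded set of sheaves
$\mathcal B$ with the following property. If\/ $W\in\mathcal W$, and\/ $G$
is a quotient of\/ $E|_W$ which is nonzero at the generic point of\/ $W$,
then $G$ has a subsheaf\/ $A\in\mathcal B$ isomorphic to a nonzero ideal
of\/ $\cO_W$.
\label{rankone}
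\end{lem}

\begin{proof} Let the members of $\mathcal W$ be among the fibres of a
closed subspace $\cX\subset P\times U$. By noetherian induction we may
suppose that $U$ is integral and $\cX\to U$ is dominant, and may replace
$U$ by any nonempty open subset.

Choose a dense affine open subscheme $\cX^\circ\subset\cX$, and finitely
many sections generating the pullback $E_\cX$ over $\cX^\circ$. They extend
to morphisms $s_k:J\to E_\cX$, where $J$ is a high power of the ideal of
$\cX\setminus\cX^\circ$. Shrink $U$ so that $\cX^\circ\to U$ is surjective
and $\cO_\cX/J$ is flat over $U$.

If $W=\cX_u$ is integral, then $J_u$ is a nonzero ideal of $\cO_W$, and the
images of the $s_k$ generate $E|_W$ at the generic point. So one of the
induced morphisms $J_u\to G$ is nonzero there. It is injective, as $J_u$ is
torsion-free of rank one on $W$. Take $\mathcal B$ to consist of the $J_u$.
\end{proof}

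\begin{prop} Let\/ $\cS$ be a set of quotients of a sheaf\/ $E$, of
dimension at most\/ $d$ and with finitely many classes. For each $F\in\cS$
let\/ $Z'(F)$ be a $d$-cycle with $0\le Z'(F)\le Z_d(F)$, and suppose the
$Z'(F)$ form a bounded set. Then there is a sheaf\/ $\hat E$, and for each
$F\in\cS$ a quotient\/ $\hat F$ of\/ $\hat E$ of dimension at most\/ $d$,
such that
\begin{itemize}
\item[{\rm(i)}] $Z_d(\hat F)=Z_d(F)-Z'(F)$;
\item[{\rm(ii)}] the $\hat F$ have finitely many classes; and
\item[{\rm(iii)}] if the $\hat F$ form a bounded set, then $\cS$ is bounded.
\end{itemize}
\label{peel}
\end{prop}

\begin{proof} The number of components of $Z'(F)$, counted with
multiplicity, is bounded. Removing them one at a time, we reduce to the
case that each $Z'(F)$ is zero or integral. If it is zero, put $\hat F=F$.

Suppose $Z'(F)=W$, with ideal $I_W$. By Nakayama's Lemma $G=F/I_WF$ is
nonzero at the generic point of $W$. Choose $A\subset G$ by Lemma
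\ref{rankone}, and put
\begin{equation*}
\hat F=(G/A)\oplus I_WF.
\end{equation*}
This is a quotient of $E\oplus I_WE$. The sheaves
$I_WE=\ker(E\to E|_W)$ form a bounded set, so Lemma \ref{bdd}(a) provides
$\hat E$. We have $Z_d(\hat F)=Z_d(F)-W$ and $[\hat F]=[F]-[A]$, which gives
(i) and (ii). Finally, $F$ has a filtration with factors $I_WF$, $A$ and
$G/A$. The first and third are direct summands of $\hat F$, so Lemma
\ref{bdd}(b) gives (iii).
\end{proof}

\subsection{A criterion for well-behaved moduli stacks}
\label{s33}

\begin{thm} Let\/ $P$ be a proper algebraic space over $\K$, let\/
$\A=\coh(P)$, and let\/ $K(\A)$ be admissible. The following are
equivalent.
\begin{itemize}
\item[{\rm(a)}] The moduli stacks of configurations are well-behaved.
\item[{\rm(b)}] For each sheaf\/ $E$, class $\alpha\in K(\A)$ and\/
$d\ge0$, the cycles $Z_d(F)$ of the $d$-dimensional quotients $F$ of\/ $E$
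with class $\alpha$ form a bounded set.
\end{itemize}
\label{crit}
\end{thm}

\begin{proof} Proposition \ref{reduce} and Lemma \ref{bdd}(c) show that (a)
implies (b). Assume (b). We prove by induction on $d$ that, for all $E$ and
$\alpha$, the set $\cS$ of quotients of $E$ with class $\alpha$ and
dimension at most $d$ is bounded. When $d=-1$ there is only the zero sheaf.
For $d\ge0$, part (b) lets us apply Proposition \ref{peel} with
$Z'(F)=Z_d(F)$. The $\hat F$ are quotients of $\hat E$ of dimension at most
$d-1$, with finitely many classes. They are bounded by induction, and so
$\cS$ is bounded. Now Proposition \ref{reduce} gives (a).
\end{proof}

Here is a sufficient condition which involves cycles alone.

\begin{dfn} Let $K^{\le d}\subseteq K(\A)$ be generated by the classes of
sheaves of dimension at most $d$. The {\it class\/} of a $d$-cycle
$\sum a_iW_i$ is the image of $\sum a_i[\cO_{W_i}]$ in
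$K^{\le d}/K^{\le d-1}$. We say $P$ has {\it bounded cycles\/} for $K(\A)$
if, for each $d$, the effective $d$-cycles in each class form a bounded
set.
\label{bcyc}
\end{dfn}

\begin{thm} Suppose the proper algebraic space $P$ has bounded cycles for
an admissible $K(\A)$. Then Assumptions {\rm7.1} and {\rm8.1} hold in full,
and the moduli stacks of configurations in $\coh(P)$ are well-behaved.
\label{main}
\end{thm}

\begin{proof} If $\dim F=d$ then by d\'evissage the class of $Z_d(F)$ is
the image of $[F]$. So Theorem \ref{crit}(b) holds. If moreover $[F]=0$,
then all the cycles $nZ_d(F)$ for $n\ge1$ have class zero, contradicting
boundedness. This proves \eqref{pos}.
\end{proof}

If $P$ is projective and $K(\A)$ determines Hilbert polynomials, then $P$
has bounded cycles by Lemma \ref{bdd}(d). So Theorem \ref{main} contains
\cite[Th.s 9.3 \& 9.7]{Joyc}.

\section{Two choices of $K(\A)$}
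\label{s4}

In \cite[\S9.1]{Joyc} classes are measured by Hilbert polynomials or by
Chern characters. We extend each choice beyond the projective case.

\subsection{Hilbert polynomials}
\label{s41}

\begin{thm} Let\/ $f:P\to Y$ be a morphism from a proper algebraic space to
a projective $\K$-scheme with ample line bundle $\cO_Y(1)$. Let\/ $K(\A)$
be the group generated by the polynomials
$n\mapsto\chi(F\otimes f^*\cO_Y(n))$ for $F\in\coh(P)$. Then the moduli
stacks of configurations are well-behaved if and only if\/ $f$ contracts
only finitely many integral curves. In this case they are also
well-behaved for every finer admissible quotient of\/ $K_0(\A)$.
\label{hilb}
\end{thm}

\begin{proof} This $K(\A)$ is admissible, since Euler characteristics are
locally constant in flat families. The last sentence follows from Theorem
\ref{crit}.

Suppose finitely many curves are contracted, with union $C$. By Stein
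factorization we may assume $f_*\cO_P=\cO_Y$. Then $f$ is an isomorphism
over the complement of the finite set $\Sigma=f(C)$, and
$f^{-1}(\Sigma)=C$. We check Theorem \ref{crit}(b). It is clear for $d=0$.
For $d\ge1$, let $Z'(F)$ be the part of $Z_d(F)$ whose components are not
in $C$. The Hilbert polynomial of $F$ fixes the degree of $f_*Z'(F)$. Each
component $W$ of $Z'(F)$ is birational to $f(W)$, and is a component of
$f^{-1}(f(W))$. So the $Z'(F)$ are bounded by Lemma \ref{bdd}(c),(d). This
settles the case $d\ge2$.

Let $d=1$, and apply Proposition \ref{peel}. Each $\hat F$ is supported on
the union of $C$ and a finite set, and $\chi(\hat F)$ is bounded. As
$R^2f_*=0$, the morphism $R^1f_*\hat E\to R^1f_*\hat F$ is surjective, and
$R^1f_*\hat E$ has finite length. Hence $h^1(\hat F)$ is bounded, and so
$h^0(\hat F)\le h$ for some $h$ independent of $F$.

Let $\mathfrak n$ be the ideal of $\Sigma$. Then $\mathfrak n^h$ kills
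$f_*\hat F$ near $\Sigma$. Some fixed power $\mathfrak n^k$ kills the
cokernel of $f^*f_*\hat E\to\hat E$, and therefore that of
$f^*f_*\hat F\to\hat F$. Thus $\mathfrak n^{h+k}\hat F=0$ near $C$, and
$Z_1(\hat F)\le Z_1(\hat E/\mathfrak n^{h+k}\hat E)$. So the cycles
$Z_1(F)=Z'(F)+Z_1(\hat F)$ are bounded.

Now suppose infinitely many curves are contracted. The closure of their
union has a component $W$ of dimension at least 2, in which the contracted
curves are dense. Choose a dense affine open $W^\circ\subset W$, and
distinct contracted curves $C_1,C_2,\ldots$ in $W$ meeting $W^\circ$. Let
$J\subset\cO_P$ be the ideal of $W\setminus W^\circ$, and $D_n$ the reduced
curve $C_1\cup\cdots\cup C_n$. Each $C_i$ meets $W\setminus W^\circ$, so
$H^0(J\cO_{D_n})=0$. Let $T_n$ be a set of $h^1(J\cO_{D_n})$ points of $P$.
Then the $J\cO_{D_n}\oplus\cO_{T_n}$ are quotients of $J\oplus\cO_P$ with
Hilbert polynomial zero and unbounded cycles. So Theorem \ref{crit}(b)
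fails.
\end{proof}

\begin{ex} Theorem \ref{hilb} applies to every {\it small resolution\/} of
a projective threefold, whether or not it is a scheme. It also applies to
{\it Hironaka's threefold\/} \cite[App.~B, Ex.~3.4.1]{Hart2}. This is made
from a smooth projective threefold by blowing up two curves which meet at
two points, in a different order near each point. It maps to the blow-up
of the union of the two curves, and this map contracts only two curves.
\label{hironaka}
\end{ex}

\subsection{Chern characters}
\label{s42}

Let $P$ be a smooth complete complex variety, and let $K(\A)$ be the image
of $\ch:K_0(\A)\to H^*(P,\Q)$, which is admissible. Call $P$ {\it
homologically bounded\/} if the effective cycles in each class in
$H_{2d}(P,\Q)$ form a bounded set, for all $d$. The leading term of
$\ch(\cO_W)$ is dual to $[W]$, so this implies that $P$ has bounded cycles
for $K(\A)$.

\begin{thm} Let\/ $P$ be a smooth complete complex variety, and measure
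classes by Chern characters. Each of the following conditions implies the
next, and if\/ $\dim P\le3$ they are all equivalent.
\begin{itemize}
\item[{\rm(a)}] $P$ is homologically bounded.
\item[{\rm(b)}] For every smooth projective variety $Q$, the product\/
$P\times Q$ is homologically bounded, and $\coh(P\times Q)$ satisfies
Assumptions {\rm7.1} and {\rm8.1}.
\item[{\rm(c)}] The moduli stacks of configurations in
$\coh(P\times\PP^1)$ are well-behaved.
\item[{\rm(d)}] The effective $1$-cycles in each class in $H_2(P,\Q)$ form
a bounded set.
\end{itemize}
\label{chern}
\end{thm}

\begin{proof} Assume (a). By Chow's Lemma we can partition $P$ into
finitely many locally closed subvarieties $U_k$, with projective varieties
$P_k'$ and birational morphisms $P_k'\to\overline U_k$ which are
isomorphisms over $U_k$. Fix projective embeddings of the $P_k'$ and of
$Q$. If $W\subset P$ has its generic point in $U_k$, let $\deg W$ be the
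degree of its strict transform in $P_k'$. Extend this linearly to cycles,
and do the same on $P\times Q$ using the Segre embeddings of
$P_k'\times Q$. By Lemma \ref{bdd}(c),(d), a set of effective cycles is
bounded if and only if $\deg$ is bounded on it.

For an effective $d$-cycle $Z$ on $P\times Q$, put
$Z^{(j)}=\pr_{P*}(Z\cdot h_1\cdots h_j)$, where $h_1,\ldots,h_j$ are general
hyperplane sections of $Q$. This is an effective cycle whose homology class
is determined by that of $Z$. As the $h_i$ are general, intersecting with
them commutes with taking strict transforms. Hence
$\deg Z=\sum_j\binom dj\deg Z^{(j)}$. So $P\times Q$ is homologically
bounded, and Theorem \ref{main} gives (b). Theorem \ref{joyce} shows that
(b) implies (c).

Assume (c). By Lemma \ref{bdd}(a), the ideals $I_x$ of all points $x\in P$
are quotients of one sheaf $E$. Let $Z=W_1+\cdots+W_r$ be an effective
1-cycle, with repetitions allowed. Choose points $x_i\in W_i$ and distinct
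points $t_i\in\PP^1$. As $\chi(I_{x_i}\cO_{W_i})\le0$, there is a finite
set $T\subset P\times\PP^1$ such that
\begin{equation}
F=\cO_T\oplus\textstyle\bigoplus_{i=1}^r
(I_{x_i}\cO_{W_i})\boxtimes\cO_{t_i}
\label{sheaf}
\end{equation}
has $\chi(F)=0$. This is a quotient of $\pr_P^*(\cO_P\oplus E)$. By
Riemann--Roch $\ch(F)$ depends only on the homology class of $Z$. Since
$\pr_{P*}Z_1(F)=Z$, Theorem \ref{crit} gives (d).

Finally, effective cycles of dimension $0$ or $\dim P$ in a given class are
always bounded. So are effective divisors, as their pullbacks to a smooth
projective modification of $P$ are effective and of fixed degree. Thus (d)
implies (a) when $\dim P\le3$.
\end{proof}

\begin{ex} Hironaka's threefold $P$ contains a nonzero effective 1-cycle
$Z$ which is equivalent to zero through flat families of curves
\cite[App.~B, Ex.~3.4.1]{Hart2}. So it does not have bounded cycles, and by
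Example \ref{hironaka} the criterion of Theorem \ref{crit} is strictly more
general than Theorem \ref{main}.

Now form the sheaf \eqref{sheaf} from $nZ$. Modulo differences of fibres of
connected flat families, its class is a multiple of the class of a point.
This multiple is zero as $\chi(F)=0$. So Theorem \ref{crit}(b) fails on the
fourfold $P\times\PP^1$ for {\it every\/} admissible $K(\A)$.
\end{ex}

\section{Curves on $\PP^2$-bundles}
\label{s5}

The rest of the paper constructs homologically bounded varieties which are
not projective. In this section we find nef classes of volume zero which
still control the degrees of curves. We write $\PP(V)$ for the bundle of
one-dimensional quotients of $V$. The letter $c$ denotes a positive
constant, which may change from line to line, but never depends on the
curve being considered.

\subsection{Flat unitary bundles}
\label{s51}

Here is the spectral gap theorem of Bourgain and Gamburd
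\cite[Th.~1]{BoGa}, restated using the Peter--Weyl Theorem.

\begin{thm} Suppose $g_1,\ldots,g_s\in{\rm SU}(3)$ have algebraic entries
and generate a dense subgroup. Then there is $\delta>0$ such that\/
$\sum_i|g_iw-w|^2\ge\delta|w|^2$ for every vector $w$ in every
finite-dimensional unitary representation of\/ ${\rm SU}(3)$ with no
nonzero invariant vectors.
\label{gap}
\end{thm}

We deduce a quantitative form of the positivity in Mumford's example
\cite[\S I.10]{Hart1}. Applying a spectral gap to an orthogonal projection,
as we do below, is the method of Lubotzky and Zelmanov \cite{LuZe}.

\begin{prop} Let\/ $B$ be a compact Riemann surface, and\/ $V$ the flat
bundle of a representation $\rho:\pi_1(B)\to{\rm U}(3)$ with algebraic
entries and dense image in ${\rm PU}(3)$. Then there is $c>0$ with the
following property. If\/ $\nu:\Gamma\to B$ is a morphism of degree $n\ge1$
from a smooth connected projective curve, and\/ $N$ is a line bundle
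quotient of\/ $\nu^*V$, then $\deg N\ge c\sqrt n$.
\label{lehmer}
\end{prop}

\begin{proof} Fix a K\"ahler metric on $B$ and generators
$\gamma_1,\ldots,\gamma_s$ of $\pi_1(B)$. Let $W$ be a finite-dimensional
unitary representation of ${\rm PU}(3)$ with no nonzero invariant vectors.
We first show that smooth sections $w$ of the associated flat bundle
satisfy
\begin{equation}
\textstyle\int_B|w|^2\le c\int_B|\nabla w|^2,
\quad\text{with $c$ independent of $W$.}
\label{poincare}
\end{equation}

Regard $w$ as an equivariant map from the universal cover of $B$ to $W$.
Take a relatively compact fundamental domain $\Omega_0$. Choose a connected,
relatively compact open set $\Omega$ with smooth boundary which contains
$\Omega_0$ and all $\gamma_i\Omega_0$. Let $w_0$ be the mean of $w$ over
$\Omega$. The Poincar\'e inequality, applied to each coordinate, gives
$\int_\Omega|w-w_0|^2\le c\int_B|\nabla w|^2$. For $x\in\Omega_0$ we have
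\begin{equation*}
|\rho(\gamma_i)w_0-w_0|\le|w(x)-w_0|+|w(\gamma_ix)-w_0|.
\end{equation*}
Squaring and integrating gives
$|\rho(\gamma_i)w_0-w_0|^2\le c\int_B|\nabla w|^2$. Theorem \ref{gap}
applies to the $\rho(\gamma_i)$ divided by cube roots of their determinants.
Hence $|w_0|^2\le c\int_B|\nabla w|^2$, and \eqref{poincare} follows.

Put $k=\lceil2\sqrt n\,\rceil$, so that $S^kV$ has rank
$q=\binom{k+2}2\ge2n$. The surjection $\nu^*S^kV\to N^k$ gives a nonzero
morphism $S^kV\to\nu_*(N^k)$. Its image $Q$ is a vector bundle of rank $r$,
with $1\le r\le n$. Let $\varpi$ be the orthogonal projection of $S^kV$ onto
the orthogonal complement of the kernel. Since $S^kV$ is flat, the
Chern--Weil formula for a quotient bundle \cite[\S I.6]{Koba} says that
$\deg Q=c_0\int_B|\nabla\varpi|^2$ for a universal $c_0>0$.

By Schur's Lemma the trace-free endomorphisms of $S^k\C^3$ contain no
nonzero invariant vectors. So \eqref{poincare} applies to
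$w=\varpi-\frac rq\,{\rm id}$. As $|w|^2=r(1-r/q)\ge r/2$, the slope of $Q$
is at least a constant $c>0$. The same is true of its maximal destabilizing
subbundle $Q_1$. Now $\nu^*Q_1$ is semistable \cite[Lem.~3.2.2]{HuLe}, of
slope at least $cn$, and by adjunction it has a nonzero morphism to $N^k$.
Thus $k\deg N\ge cn$. As $k\le3\sqrt n$, the result follows.
\end{proof}

\subsection{Weighted blow-ups}
\label{s52}

We now transfer this to a rational threefold.

\begin{dfn} Let $\Pi$ be a smooth surface through a point $p$ of a smooth
threefold, and let $m\ge2$. Take local coordinates $t,x,y$ at $p$ with
$\Pi=\{t=0\}$. The $m$-{\it blow-up\/} of $(p,\Pi)$ is the blow-up of the
ideal $(t)+(x,y)^m$. This is the weighted blow-up with weights $(m,1,1)$.
Its exceptional divisor $E$ has $E^3=1/m$, and $mE$ is Cartier.

The strict transform of $\Pi$ is the ordinary blow-up of $\Pi$ at $p$, and
$E$ cuts out its exceptional curve. It is covered by smooth charts with
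coordinates $(t/x^m,x,y/x)$ and $(t/y^m,x/y,y)$, and so avoids the one
singular point of the $m$-blow-up. The pullbacks of $\Pi$ and of $\{y=0\}$
contain $E$ with multiplicities $m$ and 1.
\label{wblow}
\end{dfn}

Let $M$ be the blow-up of $\PP^3$ along a line, with its projection
$M\to\PP^1$. Write $H$ for the hyperplane class and $F$ for the class of a
fibre. Then $M=\PP(V_0)$ for $V_0=\cO(2)\oplus\cO(1)^{\oplus2}$, with
tautological class $H+F$. Given $4m$ points $p_v$ in distinct fibres, let
$\hat M$ be the $m$-blow-up of each $p_v$ with respect to its fibre. Let
$E_v$ be the exceptional divisors, $R_v$ the strict transforms of these
fibres, and $L=H+F-\sum_vE_v$.

\begin{prop} Let\/ $m=2$ or $3$, let the $4m$ points $p_v$ be very general,
and let\/ $A$ be ample on $\hat M$. Then $L$ is nef, and\/
$A\cdot\Gamma\le c\,(L\cdot\Gamma)^2$ for every integral curve
$\Gamma\subset\hat M$ not contained in $\bigcup_vR_v$.
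\label{piece}
\end{prop}

\begin{proof} We divide the proof into four steps. The first three use an
elementary case of the relation between parabolic bundles and unitary
representations in Mehta and Seshadri \cite{MeSe}.
\medskip

\noindent{\bf Step 1.} {\it A cyclic cover.} Let the $p_v$ be any points in
distinct fibres. Let $\beta:B\to\PP^1$ be the cyclic cover of degree $m$
obtained by taking an $m^{\rm th}$ root of a polynomial with simple zeros at
their $4m$ images. Let $\tilde M$ be the ordinary blow-up of
$\PP(\beta^*V_0)$ at the points over the $p_v$. Locally $\beta$ is
$t=\tau^m$, and $(\tau^m)+(x,y)^m$ has integral closure $(\tau,x,y)^m$.
Hence there is a finite morphism $\tilde M\to\hat M$ of degree $m$, and $E_v$
pulls back to the exceptional plane over $p_v$.

Each $p_v$ defines a quotient of $\beta^*V_0$ of length one, at a
ramification point. Let $V\subset\beta^*V_0$ be the common kernel. Then
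$\PP(V)$ is the elementary transform of $\PP(\beta^*V_0)$ at these points.
That is, there is a morphism $\tilde M\to\PP(V)$ which is the blow-up of a
line in each of $4m$ fibres. Its exceptional divisors $\tilde R_v$ lie over
the $R_v$, and $\cO_{\PP(V)}(1)$ and $L$ have the same pullback to
$\tilde M$.
\medskip

\noindent{\bf Step 2.} {\it Four reflections.} Let $\zeta$ be a primitive
$m^{\rm th}$ root of unity. We claim there are
$g_1,\ldots,g_4\in{\rm U}(3)$, with algebraic entries and eigenvalues
$(\zeta,1,1)$, generating a dense subgroup of ${\rm PU}(3)$.

Take $g_1,g_2,g_3$ to be reflections generating the finite group $G_{24}$
if $m=2$, or $G_{25}$ if $m=3$, in the list of Shephard and Todd
\cite{ShTo}. The image in ${\rm PU}(3)$ is Klein's group of order 168, or
the Hessian group $\mathbb F_3^2\rtimes{\rm SL}(2,\mathbb F_3)$. Both act
irreducibly on $\mathfrak{sl}(3,\C)$. For the first this is its irreducible
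representation of dimension 8. For the second it is the sum of the eight
nontrivial characters of $\mathbb F_3^2$, which are permuted transitively.

Choose $g_4$ so that the angle $\theta$ between the $\zeta$-eigenlines of
$g_1$ and $g_4$ has $\sin^2\theta=1/5$. Then $g_1g_4^{-1}\in{\rm SU}(3)$ has
trace $3-|\zeta-1|^2/5$. This is not an algebraic integer, so
$g_1g_4^{-1}$ has infinite order. The closure of
$\langle g_1,\ldots,g_4\rangle$ in ${\rm PU}(3)$ therefore has nonzero Lie
algebra. By irreducibility it is all of ${\rm PU}(3)$.
\medskip

\noindent{\bf Step 3.} {\it One good position of the points.} Remove $4m$
points from $\PP^1$, and send the standard generators of the fundamental
group to $g_1,\ldots,g_4$, each repeated $m$ times in succession. As
$g_i^m=1$ this defines a flat unitary bundle. Its pullback extends to a flat
bundle $V$ on the cyclic cover $B$. The monodromy group of $V$ has finite
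index in $\langle g_1,\ldots,g_4\rangle$, so Proposition \ref{lehmer}
applies to $V$.

With the appropriate choice of $\zeta$, near each ramification point $V$ has
a flat frame $s_0,s_1,s_2$ such that $\tau^{-1}s_0,s_1,s_2$ are single-valued
in $t=\tau^m$. Use the latter frames to extend our bundle to a bundle $V_0'$
on $\PP^1$. Then $V\subset\beta^*V_0'$ has colength one at each ramification
point. Since $\deg V=0$ we get $\deg V_0'=4$. If $\cO(a)$ is a quotient of
$V_0'$, the image of $V$ in $\beta^*\cO(a)$ has positive degree by
Proposition \ref{lehmer}, so $a\ge1$. Thus $V_0'\cong V_0$, and $V$ arises
as in Step 1 from some points $p_v\in M$.

For these points we claim that all effective 1-cycles $\Gamma$ on $\hat M$
satisfy
\begin{equation}
L\cdot\Gamma\ge c\sqrt{F\cdot\Gamma}.
\label{root}
\end{equation}
As the square root is subadditive we may take $\Gamma$ integral. Choose a
curve in $\tilde M$ mapping onto it, with degree $j\le m$. This has degree
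$jF\cdot\Gamma/m$ over $B$, and $\cO_{\PP(V)}(1)$ has degree $jL\cdot\Gamma$
on it. So \eqref{root} follows from Proposition \ref{lehmer} if
$F\cdot\Gamma>0$, and from relative ampleness of $\cO_{\PP(V)}(1)$ if
$F\cdot\Gamma=0$.
\medskip

\noindent{\bf Step 4.} {\it Very general points.} The $\hat M$ form a flat
projective family over the irreducible variety of $4m$-tuples of points in
distinct fibres. Its relative Hilbert scheme has countably many components,
each proper over the base. So every curve on a very general $\hat M$
specializes to an effective cycle on the $\hat M$ of Step 3. Hence
\eqref{root} holds for very general points, and $L$ is nef.

For suitable $a,b>0$ the class $aL+bF-\sum_v\tilde R_v$ is ample on
$\tilde M$. So if $\Gamma\not\subset\bigcup_vR_v$, lifting $\Gamma$ to
$\tilde M$ gives $A\cdot\Gamma\le c\,(L\cdot\Gamma+F\cdot\Gamma)$. By
\eqref{root}, and since $mL\cdot\Gamma$ is a nonnegative integer, this is at
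most $c\,(L\cdot\Gamma)^2$.
\end{proof}

\section{Non-projective varieties with bounded cycles}
\label{s6}

We need a threefold like that of Proposition \ref{piece}, on which in
addition $L^2$ is a positive combination of rational curves with negative
normal bundle. We obtain it by smoothing the union of the threefolds for
$m=2$ and $m=3$. Sharing blown-up points between the components of a
degeneration is a familiar method for linear systems, as in Ciliberto and
Miranda \cite{CiMi}.

\subsection{A degeneration of $\PP^3$}
\label{s61}

Take a graph consisting of four disjoint paths. Each path has five vertices,
with signs $-,+,-,+,-$, and four edges $e$, with weights
$\lambda_e=\frac13,\frac16,\frac16,\frac13$ in order. Let $\cV_\pm$ be the set
of vertices of sign $\pm$, and write $v\sim w$ if $v,w$ are adjacent. Put
$m_v=2$ for the 8 vertices in $\cV_+$, and $m_v=3$ for the 12 in $\cV_-$. Then
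\begin{equation}
\textstyle\sum_e\lambda_e=4,\qquad\text{and}\qquad
\sum_{e\ni v}\lambda_e=1/m_v\quad\text{for all $v$.}
\label{weights}
\end{equation}

Let $\PP_+,\PP_-$ be copies of $\PP^3$, with coordinates $[X:Z]$ for
$X,Z\in\C^2$. For $\ep\ne0$ identify them by the map $\PP_+\to\PP_-$ taking
$[X:Z]$ to $[X:\ep Z]$. Let $\cM\subset\PP_+\times\PP_-\times\mathbb A^1$ be
the closure of the union of the graphs. Define lines
$\ell_+=\{X=0\}\subset\PP_+$ and $\ell_-=\{Z=0\}\subset\PP_-$. For either
sign, $\cM$ is the blow-up of $\PP_\pm\times\mathbb A^1$ along
$\ell_\pm\times\{0\}$.

The fibre of $\cM$ over $0$ is $M_+\cup M_-$, where $M_\pm$ is the blow-up of
$\PP_\pm$ along $\ell_\pm$. The two components meet transversely in their
exceptional divisors $S=\ell_+\times\ell_-$. The projection
$M_\pm\to\PP_\mp$ is the $\PP^2$-bundle $M_\pm\to\ell_\mp$. So if $H_\pm$ are
the hyperplane classes of $\PP_\pm$, then $H_\pm$ and $H_\mp$ restrict on
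$M_\pm$ to the classes $H$ and $F$ of \S\ref{s52}.

Choose very general points $p_v\in\PP_\pm$ for $v\in\cV_\pm$, and one further
general point $p_*\in\PP_+$. Each defines a section of $\cM\to\mathbb A^1$. For
$v\in\cV_\pm$ the section meets the special fibre at
$p_v\in M_\pm\setminus S$. Write $\bar p_v\in\ell_\mp$ for the image of this
point in $\PP_\mp$.

Each $v\in\cV_\pm$ has two {\it companions\/} in $\PP_\mp$, namely the $p_w$
for $w\sim v$, together with $p_*$ if $v$ is the end of a path. For $\ep$ in
an open set $T\subset\mathbb A^1$ containing $0$, the section $p_v$ and its
companions span a plane in $\PP_\mp$. At $\ep=0$ this plane meets $\ell_\mp$
transversely at $\bar p_v$, and it contains $p_w$ for $w\in\cV_\mp$ only if
$w\sim v$. Let $\Pi_v^\circ\subset\cM|_T$ be the preimage of this family of
planes. Then $\Pi_v^\circ\cap M_\pm$ is the fibre of $M_\pm\to\ell_\mp$
through $p_v$.

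The following conditions hold at $\ep=0$, so we may shrink $T$ until they
hold throughout. The twenty sections $p_v$ are disjoint. The divisor
$\Pi_v^\circ$ meets the section $p_w$ only if $w=v$ or $w\sim v$, in which
case it contains $p_w$ and is smooth over $T$ along it. If $v\sim w$, then
$\Pi_v^\circ$ and $\Pi_w^\circ$ are transverse in each fibre at $p_v$ and
$p_w$.

\begin{dfn} Let $\cY\to T$ be the flat projective family obtained from
$\cM|_T$ by the fibrewise $m_v$-blow-up of $(p_v,\Pi_v^\circ)$ for all $v$.
Let $E_v$ be the exceptional divisors and $\Pi_v$ the strict transform of
$\Pi_v^\circ$. For $v\in\cV_\pm$ the class of $\Pi_v$ is
$H_\mp-m_vE_v-\sum_{w\sim v}E_w$. Fix an ample line bundle $A$ on $\cY$, and
put
\begin{equation*}
L=H_++H_--\textstyle\sum_vE_v.
\end{equation*}
For an edge $e=vw$, put $\cC_e=\Pi_v\cap\Pi_w$. For $\ep\ne0$ the fibre
$Y_\ep$ of $\cY$ is a weighted blow-up of $\PP^3$, and the fibre $C_e$ of
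$\cC_e$ is the strict transform of the line through $p_v$ and $p_w$. It has
$E_v\cdot C_e=E_w\cdot C_e=1$, and meets no other exceptional divisor. So
$L\cdot C_e=0$.
\end{dfn}

The special fibre of $\cY$ is $Y_+\cup Y_-$. Here $Y_+$ and $Y_-$, with the
restrictions of $L$, are the threefolds of Proposition \ref{piece} for $m=2$
and $m=3$. For $v\in\cV_\pm$ the surface $R_v=\Pi_v\cap Y_\pm$ is the blow-up
at $p_v$ of the plane spanned by $p_v$ and $\ell_\pm$. Let $h$ be the class of
a line on $R_v$, and $f$ the class of the ruling by lines through $p_v$. Both
are nef, and $h+f$ is ample. Since $Y_++Y_-$ is a principal divisor, we find
\begin{equation}
L|_{R_v}=f,\qquad Y_\mp|_{R_v}=h,\qquad Y_\pm|_{R_v}=-h,\qquad
\Pi_v|_{R_v}=-m_v(h-f).
\label{classes}
\end{equation}

Distinct $R_v$ of the same sign are disjoint. For $w\in\cV_\mp$, the surfaces
$R_v,R_w$ meet in one point $y_{vw}$, which in $R_v$ is the point $\bar p_w$
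of $\ell_\pm$. Let $f_{vw}\subset R_v$ be the line of the ruling through
$y_{vw}$. The divisor $\Pi_w$ cuts out on $R_v$
\begin{itemize}
\item the curve $f_{vw}$, if $w\sim v$; and
\item a line through $y_{vw}$ transverse to both $\ell_\pm$ and $f_{vw}$, if
$w\not\sim v$.
\end{itemize}
So for $e=vw$ the special fibre of $\cC_e$ is $f_{vw}\cup f_{wv}$, and $\cC_e$
meets none of the ruled surfaces except $R_v$ and $R_w$. Shrinking $T$ again,
we may suppose the $\cC_e$ are pairwise disjoint. By Definition \ref{wblow},
all the $R_v$ and $\cC_e$ lie in the smooth locus of $\cY$.

\subsection{Bounding the degrees of curves}
\label{s62}

\begin{thm} For very general\/ $\ep\in T$, the class $L$ is nef on $Y_\ep$,
and every integral curve $D\subset Y_\ep$ other than the sixteen $C_e$
satisfies $A\cdot D\le c\,(L\cdot D)^2$.
\label{curves}
\end{thm}

\begin{proof} We shall specialize $D$ to $\ep=0$. Proposition \ref{piece}
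controls the components of the limit which are not in any $R_v$. To control
the others we use an ideal sheaf whose degree is nonpositive on $D$, but
positive in the direction of the rulings of the $R_v$. There are four steps.
\medskip

\noindent{\bf Step 1.} {\it The ideal\/ $\cK$.} Let $\cI_v$ be the ideal of
$\Pi_v$. For $v\in\cV_\pm$ put $\cJ_v=\cI_v+\cO(-2Y_\pm)$, an ideal with zero
set $R_v$. Define $\cK\subset\cO_\cY$ by
\begin{equation}
\cK=\begin{cases}\prod_v\cJ_v&\text{away from $\bigcup_e\cC_e$,}\\
\cI_v^2\cJ_w+\cI_w^2\cJ_v&\text{near $\cC_e$, for $e=vw$.}\end{cases}
\label{ideal}
\end{equation}
These agree where both apply. For at a point near $\cC_e$ but not on it, one
of $\cI_v,\cI_w$ is the unit ideal, say $\cI_w$, and then both expressions
equal $\cJ_v$. The zero set of $\cK$ is $\bigcup_vR_v\cup\bigcup_e\cC_e$.
\medskip

\noindent{\bf Step 2.} {\it Specialization.} Choose $\ep\ne0$ outside the
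images of those irreducible components of the Hilbert scheme of $\cY/T$ which
do not surject onto $T$. Then $D$ is a fibre of a flat family of curves over a
smooth connected curve $T'$, finite and surjective over $T$. Its total space
is an integral surface, not mapping into the zero set of $\cK$. Resolve it to
get a smooth surface $\cD$, projective over $T'$, with a morphism
$g:\cD\to\cY$ such that $\cK$ and all $\cJ_v$ generate invertible ideals in
$\cO_\cD$.

Let $\sum_ir_i\Gamma_i'$ be the fibre of $\cD$ over a point of $T'$ above $0$.
We may suppose its components $\Gamma_i'$ are smooth. Put
$\Gamma_i=g_*\Gamma_i'$, which is zero or a multiple of an integral curve in
$Y_+$ or $Y_-$. For an ideal $\cI$ such that $\cI\cO_\cD$ is invertible near
$\Gamma_i'$, write $d_i(\cI)$ for the degree of this line bundle on
$\Gamma_i'$. On a general fibre of $\cD$ the ideal $\cK\cO_\cD$ has
nonpositive degree. Therefore
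\begin{equation}
A\cdot D=\textstyle\sum_ir_i\,A\cdot\Gamma_i,\qquad
L\cdot D=\sum_ir_i\,L\cdot\Gamma_i,\qquad\sum_ir_i\,d_i(\cK)\le0.
\label{sums}
\end{equation}
By Proposition \ref{piece} all $L\cdot\Gamma_i\ge0$, so $L$ is nef on $Y_\ep$.

We shall use the following principle. Suppose that near $g(\Gamma_i')$ the
ideal $\cI$ is a quotient of a direct sum of line bundles $N_k$. Then one of
the $g^*N_k|_{\Gamma_i'}$ maps nontrivially to $\cI\cO_\cD|_{\Gamma_i'}$, so
\begin{equation}
d_i(\cI)\ge\min\nolimits_kN_k\cdot\Gamma_i.
\label{principle}
\end{equation}
For example, the twist of $\cK$ by a fixed power of $A$ is globally generated,
so
\begin{equation}
d_i(\cK)\ge-c\,A\cdot\Gamma_i\quad\text{for all $i$.}
\label{crude}
\end{equation}

\noindent{\bf Step 3.} {\it Curves in $R_v$.} Suppose $\Gamma_i\ne0$ is
supported in $R_v$, where $v\in\cV_\pm$. We claim that
\begin{equation}
d_i(\cK)\ge h\cdot\Gamma_i-27f\cdot\Gamma_i.
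\label{fine}
\end{equation}

First let $\Gamma_i$ be a multiple of $f_{vw}$ with $w\sim v$. Near this curve,
$\cK$ is the sum of the ideals of the four divisors
\begin{equation*}
2\Pi_v+\Pi_w,\qquad2\Pi_v+2Y_\mp,\qquad2\Pi_w+\Pi_v,\qquad2\Pi_w+2Y_\pm.
\end{equation*}
By \eqref{classes} and $\Pi_w\cdot f_{vw}=0$, these ideals have degrees $2m_v$,
$2m_v-2$, $m_v$ and $2$ on $f_{vw}$. All are at least 2, so
\eqref{principle} gives $d_i(\cK)\ge2h\cdot\Gamma_i$, and \eqref{fine} holds.

Otherwise $g(\Gamma_i')$ is not contained in any $\cC_e$. By \eqref{ideal},
near $R_v$ we have
\begin{equation*}
\cK\supseteq\cJ_v\cdot\textstyle\prod_{w\sim v}\cI_w^2\cdot
\prod_{w\in\cV_\mp,\;w\not\sim v}\cJ_w,
\end{equation*}
with equality at all points of $R_v\setminus\bigcup_e\cC_e$. So $d_i(\cK)$ is
at least the sum of the degrees of the factors on the right. By
\eqref{classes} and \eqref{principle},
\begin{equation*}
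d_i(\cJ_v)\ge\min\bigl(2h\cdot\Gamma_i,\;m_v(h-f)\cdot\Gamma_i\bigr)
\ge2h\cdot\Gamma_i-3f\cdot\Gamma_i.
\end{equation*}
For $w\sim v$ we have $d_i(\cI_w^2)=-2f\cdot\Gamma_i$.

For $w\in\cV_\mp$ with $w\not\sim v$, the number $-d_i(\cJ_w)$ is the colength
of $\cJ_w\cO_{\Gamma_i'}$. Now $\Pi_w$ and $Y_\mp$ cut out transverse lines on
$R_v$, so $\cJ_w\cO_{R_v}$ is the ideal of a subscheme of length two at
$y_{vw}$. It therefore contains the ideal of $2f_{vw}$. Hence
$d_i(\cJ_w)\ge-2f\cdot\Gamma_i$, unless $g(\Gamma_i')=f_{vw}$. This exception
occurs for at most one $w$. In that case $d_i(\cJ_w)=-h\cdot\Gamma_i$, because
$\Pi_w$ is transverse to $f_{vw}$. Adding these estimates and using
$|\cV_\mp|\le12$ proves \eqref{fine}.
\medskip

\noindent{\bf Step 4.} {\it Conclusion.} Write $\sum'$ for the sum over those
$i$ with $\Gamma_i\ne0$ supported in some $R_v$, and $\sum''$ for the sum over
the rest. Proposition \ref{piece} and \eqref{sums} give
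\begin{equation*}
\textstyle\sum''r_i\,A\cdot\Gamma_i\le c\sum''(r_i\,L\cdot\Gamma_i)^2
\le c\,(L\cdot D)^2.
\end{equation*}
As $L|_{R_v}=f$ we have $\sum'r_i\,f\cdot\Gamma_i\le L\cdot D$. So
\eqref{sums}, \eqref{crude} and \eqref{fine} give
\begin{equation*}
\textstyle\sum'r_i\,h\cdot\Gamma_i\le27\,L\cdot D+
c\sum''r_i\,A\cdot\Gamma_i.
\end{equation*}
On $R_v$ we have $A\cdot\Gamma_i\le c\,(h+f)\cdot\Gamma_i$. Also
$L\cdot D\le6(L\cdot D)^2$, since $6L$ is Cartier. Combining these
inequalities yields $A\cdot D\le c\,(L\cdot D)^2$. All the constants depend
only on $\cY$, $A$ and $\cK$, and not on $D$.
\end{proof}

\subsection{Construction of the varieties}
\label{s63}

Fix $\ep$ as in Theorem \ref{curves}, and put $Y=Y_\ep$. Divisor classes on $Y$
are spanned by the hyperplane class $H$ and the $E_v$, and $L=2H-\sum_vE_v$. We
have $L^2\cdot H=4$ and $L^2\cdot E_v=1/m_v$. So \eqref{weights} gives
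\begin{equation}
L^2\cdot N=\textstyle\sum_e\lambda_e\,N\cdot C_e
\quad\text{for all real divisors $N$ on $Y$.}
\label{relation}
\end{equation}

We shall modify $Y$ along each $C_e$ by toric geometry, for which see
\cite{CLS}. Let $e=vw$ with $m_v=2$ and $m_w=3$. Choose coordinates on $\PP^3$
in which the planes at $p_v$ and $p_w$ are coordinate planes, and $p_v,p_w$ are
coordinate points. The blow-up of $\PP^3$ at these two points alone is then
toric, and it agrees with $Y$ on a Zariski neighbourhood of $C_e$.

Let $a,b,a',b'$ generate the rays of the fan of $\PP^3$, so that their sum is
zero. Label them so that $a,b$ correspond to $\Pi_v,\Pi_w$, and $p_v,p_w$ to
the cones $\langle a,b,a'\rangle$, $\langle a,b,b'\rangle$. Then $E_v$ and
$E_w$ correspond to $r=2a+b+a'$ and $s=a+3b+b'$, and
\begin{equation}
r+s=2a+3b.
\label{circuit}
\end{equation}
The curve $C_e$ corresponds to the common face of the unimodular cones
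$\langle a,b,r\rangle$ and $\langle a,b,s\rangle$.

Replace these two cones by $\langle a,r,s\rangle$ and $\langle b,r,s\rangle$.
This replaces $C_e$ by a new rational curve $C_e'$, and changes nothing else.
The cone $\langle r,s\rangle$ is unimodular {\it because $2$ and\/ $3$ are
coprime}. So the new singularities are two isolated quotient singularities on
$C_e'$.

\begin{dfn} Let $Y'$ be the scheme obtained from $Y$ by this modification along
all sixteen curves. Subdividing at $r+s$ for each edge gives a variety $\hat Y$
with proper birational morphisms $\mu:\hat Y\to Y$ and $\mu':\hat Y\to Y'$,
and exceptional divisors $G_e$. Hence $Y'$ is a complete variety. It is
$\Q$-factorial, with isolated singularities. Let $\rho:P_3\to Y'$ be a
resolution which is a projective morphism, and an isomorphism over the smooth
locus. Then $P_3$ is a smooth complete rational threefold. For $n\ge3$ put
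$P_n=P_3\times\PP^{n-3}$.
\end{dfn}

If $N$ is a real divisor on $Y$ with strict transform $N'$ on $Y'$, then
\begin{equation}
\mu'^*N'=\mu^*N+\textstyle\sum_e(N\cdot C_e)\,G_e
\qquad\text{and}\qquad N'\cdot C_e'=-\frac16\,N\cdot C_e.
\label{flip}
\end{equation}
To see this, note that $E_v$ generates the class group of a neighbourhood of
$C_e$, and that $E_v\cdot C_e=1$. For $N=E_v$, both formulae near $C_e$ are
read off from \eqref{circuit}.

\begin{thm} For each $n\ge3$ the smooth complete rational variety $P_n$ has the
following properties.
\begin{itemize}
\item[{\rm(a)}] $P_n$ is homologically bounded. With $K(\A)$ given by Chern
characters, $\coh(P_n)$ satisfies Assumptions {\rm7.1} and {\rm8.1}, and its
moduli stacks of configurations are well-behaved.
\item[{\rm(b)}] No class in $H^2(P_n,\R)$ is positive on every curve. In
particular, $P_n$ is not projective.
\end{itemize}
\label{example}
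\end{thm}

\begin{proof} For (a), by Theorem \ref{chern} it is enough to bound the
effective 1-cycles $Z$ on $P_3$ in a fixed homology class. Write
\begin{equation*}
Z=\tilde D+\textstyle\sum_en_e\tilde C_e'+Z_0.
\end{equation*}
Here $\tilde D$ is the strict transform of an effective cycle $D$ on $Y$ with
no $C_e$ as a component, $\tilde C_e'$ is the strict transform of $C_e'$, and
$Z_0$ is contracted by $\rho$.

As $L\cdot C_e=0$, equation \eqref{flip} gives $L\cdot D=\rho^*L'\cdot Z$,
which is fixed. Applying Theorem \ref{curves} to each component gives
$A\cdot D\le c\,(L\cdot D)^2$. So the $D$ are bounded, and by Lemma
\ref{bdd}(c) so are the $\tilde D$. In particular, the $Z-\tilde D$ lie in
finitely many homology classes. By \eqref{flip} we have
$\rho^*H'\cdot(Z-\tilde D)=-\frac16\sum_en_e$, so the $n_e$ are bounded. Thus
the $Z_0$ have bounded degree for a $\rho$-ample line bundle. They lie in the
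finitely many exceptional fibres of $\rho$, which are projective, so they are
bounded too. This proves (a).

For (b) we may take $n=3$. As $P_3$ is rational we have $H^2(P_3,\cO)=0$, so
$H^2(P_3,\R)$ is spanned by divisors. Suppose a real divisor $\tilde N$ is
positive on every curve. Put $N'=\rho_*\tilde N$, and let $N$ be its strict
transform on $Y$. By the Negativity Lemma \cite[Lem.~3.39]{KoMo}, the
$\rho$-exceptional divisor $\rho^*N'-\tilde N$ is effective. It does not
contain $\tilde C_e'$, because $Y'$ is smooth at the general point of $C_e'$.
Therefore
\begin{equation*}
N'\cdot C_e'\ge\tilde N\cdot\tilde C_e'>0.
\end{equation*}
By \eqref{flip} we have $N\cdot C_e<0$ for all $e$, and so $L^2\cdot N<0$ by
\eqref{relation}.

On the other hand, take a smooth projective threefold with birational
morphisms to $P_3$ and $Y$ resolving the birational map between them. The
pullbacks of $L$ and $\tilde N$ to it are nef, and the latter pushes forward to
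$N$ on $Y$. The projection formula gives $L^2\cdot N\ge0$, a contradiction.
\end{proof}

\end{document}
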